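\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath,amscd}
\usepackage[T1]{fontenc}

\newcommand{\spc}{(\omega+1)^\omega}
\newcommand{\har}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\F}{\mathcal{F}}
\newcommand{\leW}{\leq_{\mathrm{W}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Continuous reducibility is not a well-quasi-order]
{Continuous reducibility of Baire class 1 functions is not a
  well-quasi-order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Carroy and Pequignot proved that continuous reducibility
  well-quasi-orders the continuous functions between
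  zero-dimensional Polish spaces. They conjectured that it is a
  better-quasi-order on all Borel functions between such spaces. We
  refute this conjecture: already on the functions from the ordinal
  space $\omega^3+1$ to $\omega+1$, continuous reducibility is a
  complete analytic quasi-order. The coarser continuous Weihrauch
  reducibility is not a well-quasi-order either. It realizes every
  analytic quasi-order on upper semicontinuous functions from the
  Cantor space to $\omega+1$, and also on restrictions of
  Pawlikowski's function to compact sets on which it is
  $\sigma$-continuous. It follows that the Borel functions from the
  Cantor space to a compact metrizable space $Y$ are
  well-quasi-ordered by either reducibility exactly when $Y$ is
  finite.
\end{abstract}

\maketitle

\section{Introduction}

The Borel subsets of the Baire space are well-quasi-ordered by
continuous reducibility: by the work of Wadge, Martin and Monk there
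are no infinite antichains and no infinite descending chains. This
fact underlies the Wadge hierarchy, and it is natural to look for a
similar hierarchy of Borel functions. A function $f$ is
\emph{continuously reducible} to $g$, written $f\leq g$, if
$f=\psi\circ g\circ\varphi$ for some continuous $\varphi$ and some
partial continuous $\psi$. If $\psi$ may also look at the argument
of $f$, one obtains the coarser \emph{continuous Weihrauch
  reducibility} $f\leW g$. Both relations come from computable
analysis (see \cite{BGP}), and Carroy \cite{Car} began the
systematic study of the first one in descriptive set theory.

Comparisons of this kind are central to the theory of
$\sigma$-continuity. Pawlikowski's function $P$ is a Baire class 1
function which is not $\sigma$-continuous \cite{CMPS}. Solecki
\cite{Sol} showed that $P$ embeds topologically into every Baire
class 1 function which is not $\sigma$-continuous, and Pawlikowski
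and Sabok \cite{PS} extended this to all Borel functions. In his
study of the Stepr\=ans forcing, Sabok \cite[Corollary 2]{Sab} gave
a short proof for restrictions of $P$ itself: all restrictions of
$P$ to Borel sets on which it is not $\sigma$-continuous embed into
one another. These theorems leave open how the $\sigma$-continuous
functions are ordered.

There are two major positive results.

\begin{theorem}[van Engelen, Miller and Steel, \cite{vEMS}]
  \label{vems}
  Let $Y$ be a finite set. The Borel functions from $\omega^\omega$
  to $Y$ are well-quasi-ordered by the relation ``$f=g\circ\varphi$
  for some continuous
  $\varphi:\omega^\omega\rightarrow\omega^\omega$''.
\end{theorem}

\begin{theorem}[Carroy and Pequignot, \cite{CP}]\label{cp}
  Continuous reducibility is a well-quasi-order on the continuous
  functions from zero-dimensional analytic spaces to separable
  metrizable spaces.
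\end{theorem}

Both theorems hold with ``better-quasi-order'' in place of
``well-quasi-order''. Carroy and Pequignot \cite[Section 8.2.1]{CP}
conjectured a common generalization: that continuous reducibility is
a better-quasi-order on all Borel functions between zero-dimensional
Polish spaces. Several coarser reducibilities are known to give tame
hierarchies of Borel functions \cite{DDW,Kih}.

The known negative results concern other settings. Schlicht
\cite{Sch} found infinite antichains of Borel sets in every Polish
space of positive dimension. Carroy, Pequignot and Vidny\'anszky
\cite{CPV} showed that the finer relation of topological
embeddability can be a complete analytic quasi-order. Their
functions are continuous, so by Theorem \ref{cp} they contain no
infinite antichain for $\leq$.

We will show that the conjecture is false, and that it fails for
very simple functions. Continuous reducibility of functions from
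$\omega^3+1$ to $\omega+1$ is a complete analytic quasi-order
(Theorem \ref{countable}). All these functions are of Baire class 1,
and both spaces are countable and compact.

Passing to $\leW$ does not restore order. We will realize every
analytic quasi-order by upper semicontinuous,
closed-$\sigma$-continuous functions from $2^\omega$ to $\omega+1$,
in such a way that embeddability, $\leq$ and $\leW$ all agree on
them (Theorem \ref{main}). The same can be done with restrictions of
$P$ to compact sets on which $P$ is closed-$\sigma$-continuous
(Theorem \ref{pawl}), in contrast with the result from \cite{Sab}
quoted above. Finally, we will see that among compact ranges Theorem
\ref{vems} is best possible (Theorem \ref{ranges}).

The proofs rest on one observation. A continuous map of $\omega+1$
which fixes the point $\omega$ takes each finite value only finitely
often. Therefore it must respect the order of any sufficiently
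sparse sequence of values. A discontinuity can tie together three
consecutive terms of such a sequence, and a reduction which respects
both the order and these triples has no freedom left. Describing
discontinuities by labelled trees is a known technique, due to
Hertling for discrete ranges (see \cite{Her}). The passage from
trees to arbitrary analytic quasi-orders uses the normal form of
Louveau and Rosendal \cite{LR}, whose results are also behind
\cite{CPV}.

\section{Definitions and notation}\label{sec:def}

All spaces are separable and metrizable, and ordinals carry the
order topology. Every injection of $\omega+1$ into itself which
fixes $\omega$ is a topological embedding. A function is
\emph{$\sigma$-continuous} if its domain is a countable union of
sets on each of which it is continuous. It is
\emph{closed-$\sigma$-continuous} if these sets can be taken closed.
In the latter case preimages of open sets are $F_\sigma$, that is,
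the function is of Baire class 1. A function
$f:X\rightarrow\omega+1$ is \emph{upper semicontinuous} if $\{z:
f(z)\leq k\}$ is open for each $k<\omega$.

Let $f:X\rightarrow Y$ and $g:X'\rightarrow Y'$. We write
$f\sqsubseteq g$ if there are topological embeddings $\varphi$ and
$\psi$ making the following diagram commute:
$$
\begin{CD}
  f[X] @>\psi>> g[X']\\
  @AAfA @AAgA\\
  X @>\varphi>> X'
\end{CD}
$$
We write $f\leq g$ if $f=\psi\circ g\circ\varphi$ for some
continuous $\varphi:X\rightarrow X'$ and $\psi:g[\varphi[X]]
\rightarrow Y$. We write $f\leW g$ if $f(z)=\psi(z,g(\varphi(z)))$
for all $z\in X$, where $\varphi:X\rightarrow X'$ is continuous and
$\psi$ is continuous on the graph of $g\circ\varphi$. Equivalently,
$f\leW g$ if there is a continuous $\varphi:X\rightarrow X'$ such
that
\begin{equation}\label{star}
  z_n\rightarrow z\ \mbox{ and }\
  g(\varphi(z_n))\rightarrow g(\varphi(z))
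  \quad\mbox{imply}\quad f(z_n)\rightarrow f(z).
\end{equation}
Such a $\varphi$ will be called a \emph{Weihrauch reduction} of $f$
to $g$. The three relations are quasi-orders, $f\sqsubseteq g$
implies $f\leq g$, and $f\leq g$ implies $f\leW g$. If $\rho$ is a
retraction of some space onto $X$, then $f\leq f\circ\rho\leq f$.

A \emph{tree} is a nonempty set $T$ of finite sequences over a
countable alphabet which is closed under initial segments. Its set
of infinite branches is $\lim T$. The \emph{height} $\hgt(t)$ of a
node $t$ is the supremum of $|t'|-|t|$ over the nodes $t'\supseteq
t$. We put $\widehat T=T\cup\lim T$ and give this set the topology
generated by the \emph{cones} $N_t=\{z\in\widehat T: t\subseteq
z\}$, $t\in T$, and their complements. Identifying a point with the
set of its finite initial segments turns $\widehat T$ into a closed
subset of $2^T$, so $\widehat T$ is compact and zero-dimensional.

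The cones containing a branch form a base at that branch. A base at
a node $t$ is obtained by removing from $N_t$ the cones of finitely
many children of $t$. In particular, any sequence of distinct
children of $t$ converges to $t$. An injection of $T$ into a tree
$T'$ which preserves length and inclusion induces a topological
embedding of $\widehat T$ into $\widehat{T'}$.

\begin{definition}
  Let $f:\widehat T\rightarrow\omega+1$. A node $t\in T$ is
  \emph{steep} for $f$ if it has finite height and every node
  $t'\supseteq t$ of positive height has infinitely many children of
  height $\hgt(t')-1$ on which $f$ has a common value different from
  $f(t')$.
\end{definition}

\begin{lemma}\label{height}
  Let $\varphi$ be a Weihrauch reduction of $f:\widehat
  T\rightarrow\omega+1$ to $g:\widehat{T'}\rightarrow\omega+1$. Let
  $t\in T$ be such that $\varphi(t)$ is a node of finite height.
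  \begin{enumerate}
  \item[(i)] If $t_n$, $n<\omega$, are distinct children of $t$ on
    which $f$ has a common value different from $f(t)$, then
    $\varphi(t_n)$ properly extends $\varphi(t)$ for all but
    finitely many $n$.
  \item[(ii)] If $t$ is steep for $f$, then
    $\hgt(\varphi(t))\geq\hgt(t)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $t_n\rightarrow t$ and the cone of $\varphi(t)$ is open,
  so $\varphi(t_n)\supseteq\varphi(t)$ for large $n$. If equality
  held infinitely often, then (\ref{star}) would give
  $f(t_n)\rightarrow f(t)$ along a subsequence, which is false. This
  proves (i), and (ii) follows from (i) by induction on $\hgt(t)$.
\end{proof}

For a nonempty $s\in\omega^{<\omega}$ let $\langle
s\rangle=\prod_{i<|s|}\pi_i^{s(i)+1}$, where $\pi_0<\pi_1<\ldots$
are the primes. This coding is injective. For
$s\in\omega^{\leq\omega}$ and $i<|s|$ put
$$p_i(s)=\langle s\har(i+1)\rangle.$$
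Then $2\leq p_0(s)<p_1(s)<\ldots$, and $p_i(s)$ can be made
arbitrarily large by increasing $s(i)$. For
$\gamma\in\omega^\omega$ we denote by $s+\gamma$ the coordinatewise
sum of $s$ and $\gamma\har|s|$. Note that $p_i(s)\leq
p_i(s+\gamma)$.

Nodes of a tree $A$ on $2\times\omega$ are written as pairs $(u,s)$
of sequences of the same length, and $\pr(A)$ is the projection of
$\lim A$ to $2^\omega$. For $x\in 2^\omega$ let
$$A_x=\{(x\har n,s): n<\omega,\ s\in\omega^n\}.$$
We write $A\preceq B$ if there is $\gamma\in\omega^\omega$ such that
$(u,s+\gamma)\in B$ whenever $(u,s)\in A$.

An analytic quasi-order is \emph{complete} if every analytic
quasi-order on a Polish space is Borel reducible to it. It is enough
to check this for quasi-orders on $2^\omega$.

\begin{theorem}[Louveau and Rosendal, {\cite[Theorem 2.4]{LR}}]
  \label{lr}
  For every analytic quasi-order $R$ on $2^\omega$ there is a tree
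  $S$ on $2\times2\times\omega$ such that
  \begin{itemize}
  \item $x\mathrel{R}y$ iff $(x,y,\gamma)\in\lim S$ for some
    $\gamma\in\omega^\omega$,
  \item $(u,u,s)\in S$ whenever $|u|=|s|$,
  \item if $(u,v,s)\in S$ and $(v,w,r)\in S$, then $(u,w,s+r)\in S$.
  \end{itemize}
\end{theorem}

Given such an $S$, let $S^x=\{(u,s):(u,x\har|u|,s)\in S\}$. The
three properties immediately give
\begin{equation}\label{normal}
  A_x\subseteq S^x,\qquad
  x\mathrel{R}y\ \Rightarrow\ S^x\preceq S^y,\qquad
  x\in\pr(S^y)\ \Rightarrow\ x\mathrel{R}y.
\end{equation}

\section{A rigid family of finite sets}

Both of our constructions use the same combinatorial pattern. It is
a path of overlapping triples, with a larger set marking its
beginning and with long pairs recording a binary sequence.

\begin{definition}
  Let $u\in 2^{\leq\omega}$. The \emph{faces} of $u$ are those of
  the sets
  $$\{0,1,2,3\},\qquad\{i,i+1,i+2\},\qquad\{i,\,i+4+u(i)\}
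  \qquad(i<|u|)$$
  all of whose elements are less than $|u|$. The family of faces of
  $u$ is denoted by $\F(u)$.
\end{definition}

Every face has diameter at most $5$. If $u\subseteq v$, then $\F(u)$
consists of the faces of $v$ contained in $|u|$.

Call a sequence $I_0,I_1,\ldots$ of subsets of $\omega$
\emph{increasing} if for $i<j$ every element of $I_i$ is less than
every element of $I_j$. Suppose that such a sequence is fixed,
together with $v\in2^{\leq\omega}$ and $r\in\omega^{\leq\omega}$ of
the same length. We say that $G\in\F(v)$ \emph{covers} a finite set
$F\subseteq\omega$ if for each $i\in F$ there is $j\in G$ with
$p_j(r)\in I_i$.

\begin{lemma}\label{rigid}
  Let $x\in 2^\omega$ and $4\leq n<\omega$. Suppose that every face
  of $x\har n$ is covered by a face of $v$. Then $|v|\geq n$,
  $p_i(r)\in I_i$ for all $i<n$, and $v(i)=x(i)$ whenever $i+6<n$.
\end{lemma}

\begin{proof}
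  Write $q_j=p_j(r)$, and recall that this sequence is strictly
  increasing. The sets $I_i$ are disjoint, so a face covering $F$
  has at least $|F|$ elements. Hence $\{0,1,2,3\}$ can be covered
  only by itself, and $q_i\in I_i$ for $i\leq3$.

  Suppose that $3\leq k<n-1$ and $q_i\in I_i$ for all $i\leq k$.
  Then for $i<k$ the number $q_i$ is the only term of the sequence
  which lies in $I_i$. Let $G$ cover $\{k-1,k,k+1\}$. It has at
  least three elements. It is not $\{0,1,2,3\}$, because none of
  $q_0,\ldots,q_3$ lies in $I_{k+1}$. So $G=\{j,j+1,j+2\}$, where
  $q_j\in I_{k-1}$ and $q_{j+2}\in I_{k+1}$. The first of these
  relations forces $j=k-1$, so $k+1<|v|$ and $q_{k+1}\in I_{k+1}$.
  By induction we get the first two assertions.

  Finally, let $i+6<n$ and $F=\{i,i+4+x(i)\}$. Each $l\in F$ is less
  than $n-1$, so $q_l$ is the only term in $I_l$. Therefore a face
  $G$ covering $F$ contains $F$. It has diameter at least $4$, so it
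  is of the form $\{j,j+4+v(j)\}$. Thus $j=i$ and $v(i)=x(i)$.
\end{proof}

\section{Functions on a countable compact space}

The set of all functions from $\omega^3+1$ to $\omega+1$ is a
compact metrizable space in the product topology.

\begin{theorem}\label{countable}
  Continuous reducibility is a complete analytic quasi-order on the
  space of functions from $\omega^3+1$ to $\omega+1$.
\end{theorem}

In this section $A$ and $B$ denote trees on $2\times\omega$, each of
which contains some tree of the form $A_x$. We define a tree
$A^\circ$ and a function $h_A$ on it by listing the nodes and the
values:
$$
\begin{array}{lcl}
  \emptyset &\mapsto& \omega,\\
  \big((a,k)\big) &\mapsto& 0,\\
  \big((a,k),(F,l)\big) &\mapsto& 1,\\
  \big((a,k),(F,l),(i,m)\big) &\mapsto& p_i(s).
\end{array}
$$
Here $a=(u,s)\in A$, $|u|\geq4$, $F\in\F(u)$, $i\in F$ and
$k,l,m<\omega$. Every node of length less than $3$ has infinitely
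many children, so $A^\circ$ is isomorphic to $\omega^{\leq3}$. Hence
the space $\widehat{A^\circ}=A^\circ$ is homeomorphic to
$\omega^3+1$. All nodes are steep for $h_A$, and if $A\subseteq B$
then $h_A$ is a restriction of $h_B$.

\begin{proof}[Proof of Theorem \ref{countable}]
  Let $Z=\omega^3+1$. We have $f\leq g$ iff there are $\varphi\in
  Z^Z$ and $\psi\in(\omega+1)^{\omega+1}$ such that $\varphi$ is
  continuous, $\psi$ is continuous on $g[\varphi[Z]]$, and
  $f=\psi\circ g\circ\varphi$. Since $Z$ is countable, these
  conditions are Borel. So the quasi-order is analytic.

  Let $R$ be an analytic quasi-order on $2^\omega$ and let $S$ be as
  in Theorem \ref{lr}. By (\ref{normal}) and Propositions
  \ref{hemb} and \ref{hred} below,
  $$x\mathrel{R}y\quad\mbox{iff}\quad h_{S^x}\leq h_{S^y}.$$
  Identify $(S^x)^\circ$ with $\omega^{\leq3}$ by listing the
  children of each node according to a fixed enumeration of the
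  alphabet, and fix a homeomorphism of $\omega^{\leq3}$ with $Z$.
  Then each value of $h_{S^x}$ is determined by finitely many bits
  of $x$. Hence $x\mapsto h_{S^x}$ is continuous.
\end{proof}

\begin{proposition}\label{hemb}
  If $A\preceq B$, then $h_A\sqsubseteq h_B$.
\end{proposition}

\begin{proof}
  Let $\gamma$ witness $A\preceq B$. Replacing $a=(u,s)$ with
  $(u,s+\gamma)$ defines an injection $\varphi:A^\circ\rightarrow
  B^\circ$ which preserves length and inclusion. Put $\psi(\langle
  s\rangle)=\langle s+\gamma\rangle$ for nonempty $s$, and let
  $\psi$ be the identity on the rest of $\omega+1$. Then $\psi$ is
  an injection fixing $0$, $1$ and $\omega$, and
  $h_B\circ\varphi=\psi\circ h_A$.
\end{proof}

\begin{proposition}\label{hred}
  If $h_{A_x}\leq h_B$, then $x\in\pr(B)$.
\end{proposition}

\begin{proof}
  Let $h_{A_x}=\psi\circ h_B\circ\varphi$. By Lemma
  \ref{height}(ii), $|\varphi(t)|\leq|t|$ for every node $t$. In
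  particular $\varphi(\emptyset)=\emptyset$. So $\omega$ belongs to
  the domain of $\psi$ and $\psi(\omega)=\omega$. By continuity of
  $\psi$ at $\omega$, for each $p<\omega$ the set $\psi^{-1}(p)$ is
  a finite subset of $\omega$.

  We choose $\alpha\in\omega^\omega$ so that the finite sets
  $$I_i=\psi^{-1}(p_i(\alpha))$$
  form an increasing sequence. Put $\alpha(0)=0$. Given
  $\alpha\har(i+1)$, let $M$ be an upper bound of $I_0\cup\ldots\cup
  I_i$. Choose $\alpha(i+1)$ so that $p_{i+1}(\alpha)$ is not among
  the finitely many values which $\psi$ takes on $[0,M]$.

  Fix $n\geq4$, let $a=(x\har n,\alpha\har n)$, and consider the
  node $t=((a,0))$. Since $h_{A_x}(t)=0\neq\psi(\omega)$, the node
  $\varphi(t)$ is not the root. So $\varphi(t)=((b,k))$ for some
  $b=(v,r)\in B$.

  Let $F\in\F(x\har n)$. By Lemma \ref{height}(i) there is a child
  $t'=t\conc(F,l)$ such that $\varphi(t')$ properly extends
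  $\varphi(t)$. As $|\varphi(t')|\leq2$, we have
  $\varphi(t')=\varphi(t)\conc(G,l')$ for some $G\in\F(v)$. In the
  same way, for each $i\in F$ some node $t'\conc(i,m)$ is sent to a
  node $\varphi(t')\conc(j,m')$ with $j\in G$. Comparing the values
  gives $\psi(p_j(r))=p_i(\alpha)$, that is, $p_j(r)\in I_i$. Thus
  $G$ covers $F$.

  By Lemma \ref{rigid}, $p_i(r)\in I_i$ for $i<n$, and $v(i)=x(i)$
  whenever $i+6<n$. Since $n$ was arbitrary, the tree
  $$\{s\in\omega^{<\omega}: (x\har|s|,s)\in B\mbox{ and }
  p_i(s)\in I_i\mbox{ for all }i<|s|\}$$
  has nodes of every length. It is finitely branching, because the
  sets $I_i$ are finite. By K\"onig's lemma it has a branch $\beta$,
  and $(x,\beta)\in\lim B$.
\end{proof}

Analytic equivalence relations are analytic quasi-orders, so Theorem
\ref{countable} has the following consequence.

\begin{corollary}
  Mutual continuous reducibility of functions from $\omega^3+1$ to
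  $\omega+1$ is a complete analytic equivalence relation.
\end{corollary}

\begin{remark}
  Theorem \ref{lr} is not needed to refute the conjecture. We have
  $\pr(A_x)=\{x\}$, so by Proposition \ref{hred} the functions
  $h_{A_x}$, $x\in2^\omega$, form an antichain. For a descending
  chain, let $x_k$ be the characteristic function of $\{k\}$ and let
  $B_n=\bigcup_{k\geq n}A_{x_k}$. Then $B_{n+1}\subseteq B_n$,
  $A_{x_n}\subseteq B_n$ and $x_n\notin\pr(B_{n+1})$. So the
  sequence $h_{B_n}$ is strictly decreasing.
\end{remark}

\begin{remark}
  All the functions $h_A$ are equivalent under $\leW$. Indeed,
  $B^\circ$ has a subtree isomorphic to $\omega^{\leq3}$ on which
  $h_B$ takes four distinct values, one on each level. Any
  isomorphism of $A^\circ$ onto this subtree satisfies (\ref{star}).
  Weihrauch reducibility therefore needs a different construction.
\end{remark}

\section{Semicontinuous functions and Weihrauch reducibility}

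\begin{theorem}\label{main}
  For every analytic quasi-order $R$ on $2^\omega$ there are upper
  semicontinuous, closed-$\sigma$-continuous functions
  $f_x:2^\omega\rightarrow\omega+1$, $x\in2^\omega$, such that for
  all $x$ and $y$
  $$x\mathrel{R}y\ \Leftrightarrow\ f_x\sqsubseteq f_y
  \ \Leftrightarrow\ f_x\leq f_y\ \Leftrightarrow\ f_x\leW f_y.$$
\end{theorem}

In a Weihrauch reduction, one value of the target function may stand
for different values at different points. So the sets $I_i$ can no
longer be defined as preimages. They will be intervals instead.
Their upper ends will come from compactness and their lower ends
from heights of trees.

For $p\geq2$ and $0\leq d\leq p$ put
$$c(p,d)=p^2+p-d.$$
Then $p^2\leq c(p,d)<(p+1)^2$, and $c$ is injective.

Let $A$ be any tree on $2\times\omega$. We enlarge it to a tree
$A^*$ by adding, for each $a=(u,s)\in A$ and each $F\in\F(u)$, the
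nodes
$$a\conc F\qquad\mbox{and}\qquad a\conc F\conc(i,k)\conc w
\qquad(i\in F,\ k<\omega,\ w\in\omega^{<p_i(s)}).$$
The letters appended after $a$ are regarded as distinct from the
letters in $2\times\omega$. The nodes added for given $a$ and $F$
form the \emph{block} of $F$ at $a$, and $a\conc F$ is its
\emph{entry}. For fixed $(i,k)$, the nodes $a\conc
F\conc(i,k)\conc w$ form an \emph{arm of type $i$}. The root of such
an arm has height $p_i(s)-1$, so the entry has height $p_{\max
  F}(s)$.

Let $X_A=\widehat{A^*}$. This space consists of the closed set
$\widehat A$ and countably many blocks, each of which is countable
and clopen. Define $g_A:X_A\rightarrow\omega+1$ by
$$
\begin{array}{rcl}
  g_A(z)&=&\omega\quad\mbox{for }z\in\widehat A,\\
  g_A(a\conc F)&=&c(p_{\max F}(s),0),\\
  g_A(a\conc F\conc(i,k)\conc w)&=&c(p_i(s),|w|+1).
\end{array}
$$
Within a block the values strictly decrease under extension. So each
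set $\{z:g_A(z)\leq k\}$ is a union of cones, and $g_A$ is upper
semicontinuous. It is closed-$\sigma$-continuous, being constant on
a closed set with countable complement. All nodes of all blocks are
steep for $g_A$. If $A\subseteq B$, then $g_A$ is a restriction of
$g_B$.

\begin{proof}[Proof of Theorem \ref{main}]
  Let $S$ be as in Theorem \ref{lr}. The space
  $X_{S^x}\times2^\omega$ is compact, zero-dimensional and has no
  isolated points, so we may identify it with $2^\omega$. Let $f_x$
  be the composition of $g_{S^x}$ with the projection onto the first
  factor. Then $f_x$ is upper semicontinuous and
  closed-$\sigma$-continuous, and $f_x\leq g_{S^x}\leq f_x$.

  If $x\mathrel{R}y$, then $g_{S^x}\sqsubseteq g_{S^y}$ by
  (\ref{normal}) and Proposition \ref{gemb} below. Taking the
  product with the identity of $2^\omega$ gives $f_x\sqsubseteq
  f_y$. If $f_x\leW f_y$, then $g_{A_x}\leW g_{S^y}$ because
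  $A_x\subseteq S^x$. By Proposition \ref{gred} below
  $x\in\pr(S^y)$, and so $x\mathrel{R}y$.
\end{proof}

\begin{proposition}\label{gemb}
  If $A\preceq B$, then $g_A\sqsubseteq g_B$.
\end{proposition}

\begin{proof}
  Let $\gamma$ witness $A\preceq B$. In each node of $A^*$ replace
  the longest initial segment $(u,s)$ belonging to $A$ by
  $(u,s+\gamma)$, and keep the remaining letters. Since $p_i(s)\leq
  p_i(s+\gamma)$, the result is a node of $B^*$. This map is
  injective and preserves length and inclusion, so it induces an
  embedding $\varphi:X_A\rightarrow X_B$. For nonempty $s$ and
  $d\leq\langle s\rangle$ put
  $$\psi(c(\langle s\rangle,d))=c(\langle s+\gamma\rangle,d),$$
  and let $\psi$ be the identity on the rest of $\omega+1$. Then
  $\psi$ is an injection fixing $\omega$, and
  $g_B\circ\varphi=\psi\circ g_A$.
\end{proof}

\begin{proposition}\label{gred}
  If $g_{A_x}\leW g_B$, then $x\in\pr(B)$.
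\end{proposition}

\begin{proof}
  Write $f=g_{A_x}$, $g=g_B$ and $C=\widehat{A_x}$. Let $\varphi$ be
  a Weihrauch reduction of $f$ to $g$.

  \begin{claim}\label{spine}
    $\varphi[C]\subseteq\widehat B$.
  \end{claim}

  \begin{proof}
    Suppose that $z\in C$ and $\varphi(z)$ lies in a block $D$ of
    $B^*$. The heights of the nodes of $D$ are bounded by some
    $L<\omega$. As $D$ is open, $\varphi$ maps a neighborhood of $z$
    into $D$. Every node of $A_x$ has infinitely many children in
    $A_x$, so this neighborhood contains the cone of a node of
    $A_x$. It therefore contains the cone of a node $a=(x\har n,s)$
    with $n\geq3$ and $p_{n-1}(s)>L$. The entry of the block of
    $\{n-3,n-2,n-1\}$ at $a$ is steep, has height greater than $L$,
    and is mapped into $D$. This contradicts Lemma \ref{height}(ii).
  \end{proof}

  \begin{claim}\label{bound}
    For each $k<\omega$ there are $\mu(k)<\omega$ and an open set
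    $U_k\supseteq C$ such that $g(\varphi(z))\leq\mu(k)$ for all
    $z\in U_k$ with $f(z)\leq k$.
  \end{claim}

  \begin{proof}
    Otherwise there are points $z_n$ whose distance from $C$ tends
    to $0$, with $f(z_n)\leq k$ and $g(\varphi(z_n))>n$. By
    compactness we may assume that they converge to some $z\in C$.
    By Claim \ref{spine} we have $g(\varphi(z))=\omega$, so
    $g(\varphi(z_n))\rightarrow g(\varphi(z))$. Then (\ref{star})
    gives $f(z_n)\rightarrow f(z)=\omega$, a contradiction.
  \end{proof}

  Choose $\alpha\in\omega^\omega$ recursively so that, with
  $$k_i=(p_i(\alpha)+1)^2\qquad\mbox{and}\qquad
  m_i=\max\{p_i(\alpha),\mu(k_i)\},$$
  we have $p_{i+1}(\alpha)>m_i$ for all $i$. The intervals
  $I_i=[p_i(\alpha),m_i]$ form an increasing sequence. Let
  $z=(x,\alpha)\in C$. By Claim \ref{spine}, $\varphi(z)=(v,\beta)$
  is a node or a branch of $B$. We will show that it is a branch and
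  that $v=x$.

  Fix $F\in\F(x)$. For $n>\max F$ let $e_n$ be the entry of the
  block of $F$ at $z\har n$. Then $e_n\rightarrow z$, and so
  $\varphi(e_n)\rightarrow\varphi(z)$.

  \begin{claim}\label{cover}
    For all large $n$ the point $\varphi(e_n)$ lies in the block of
    some face $G_n$ at some node $b_n=(v_n,r_n)\in B$, and for each
    $i\in F$ there is $j\in G_n$ with $p_j(r_n)\in I_i$.
  \end{claim}

  \begin{proof}
    Let $n$ be so large that the cone of $z\har n$ is contained in
    $U_{k_i}$ for all $i\in F$. Since $f(e_n)<k_{\max F}$, Claim
    \ref{bound} shows that $g(\varphi(e_n))$ is finite. So
    $\varphi(e_n)$ lies in a block, which determines $G_n$ and
    $b_n$.

    Let $i\in F$. By Lemma \ref{height}(i) there is an arm of type
    $i$ above $e_n$ whose root $t$ is mapped to a proper extension
    of $\varphi(e_n)$. Then $\varphi(t)$ lies in an arm of the same
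    block as $\varphi(e_n)$. Let $j\in G_n$ be the type of this arm.
    By Lemma \ref{height}(ii),
    $$p_j(r_n)-1\geq\hgt(\varphi(t))\geq\hgt(t)=p_i(\alpha)-1.$$
    On the other hand, $t\in U_{k_i}$ and $f(t)<k_i$, so
    $$p_j(r_n)\leq g(\varphi(t))\leq\mu(k_i)\leq m_i.$$
    Thus $p_j(r_n)\in I_i$.
  \end{proof}

  Put $i=\max F$, and for large $n$ pick $j_n\in G_n$ with
  $p_{j_n}(r_n)\in I_i$. There are only finitely many nonempty nodes
  $(u,s)\in B$ with $\langle s\rangle\in I_i$. So one of them is an
  initial segment of $\varphi(e_n)$ for infinitely many $n$. Cones
  are closed, hence it is an initial segment of $\varphi(z)$. Every
  $i\geq2$ is the maximum of a face of $x$, and the intervals $I_i$
  are disjoint. So $\varphi(z)$ has infinitely many initial
  segments, that is, $(v,\beta)\in\lim B$.

  Return to the fixed face $F$. We have $j_n\leq p_{j_n}(r_n)\leq
  m_i$, so $G_n\subseteq[0,m_i+5]$. For large $n$ the point
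  $\varphi(e_n)$ extends $\varphi(z)\har(m_i+6)$. So does $b_n$,
  which is the longest initial segment of $\varphi(e_n)$ in $B$. For
  such $n$ the set $G_n$ is a face of $v$, and $p_j(r_n)=p_j(\beta)$
  for all $j\in G_n$. By Claim \ref{cover}, $G_n$ covers $F$ with
  respect to $(v,\beta)$.

  Thus every face of $x$ is covered by a face of $v$. Lemma
  \ref{rigid} gives $v=x$, and so $x\in\pr(B)$.
\end{proof}

\section{Connections with Pawlikowski's function}

Pawlikowski's function $P:\spc\rightarrow\omega^\omega$ is given by
$P(z)(n)=z(n)+1$ if $z(n)<\omega$, and $P(z)(n)=0$ if
$z(n)=\omega$. It is a bijection, and $P(z_n)\rightarrow P(z)$ iff
each coordinate of $z_n$ is eventually equal to the same coordinate
of $z$. As in \cite{Sab}, let $I_P^c$ be the ideal of sets on which
$P$ is closed-$\sigma$-continuous.

\begin{theorem}\label{pawl}
  For every analytic quasi-order $R$ on $2^\omega$ there are compact
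  sets $K_x\in I_P^c$, $x\in2^\omega$, such that for all $x$ and $y$
  $$x\mathrel{R}y\ \Leftrightarrow\ P\har K_x\sqsubseteq P\har K_y
  \ \Leftrightarrow\ P\har K_x\leW P\har K_y.$$
\end{theorem}

For a function $f$ write $\tilde f(z)=(z,f(z))$.

\begin{lemma}\label{graph}
  If $f:2^\omega\rightarrow\omega+1$ is upper semicontinuous, then
  there is an embedding $\iota:2^\omega\rightarrow\spc$ such that
  $P(\iota(z))\mapsto\tilde f(z)$ is a homeomorphism of
  $P[\iota[2^\omega]]$ onto the graph of $f$.
\end{lemma}

\begin{proof}
  Write the open set $\{z:f(z)\leq k\}$ as a disjoint union of
  clopen, possibly empty, sets $W_{k,l}$, $l<\omega$. Put
  $\iota(z)(2k)=z(k)$ and
  $$
  \iota(z)(2k+1)=\left\{
    \begin{array}{ll}
      l & \mbox{if } z\in W_{k,l},\\
      \omega & \mbox{if } f(z)>k.
    \end{array}\right.
  $$
  Each coordinate of $\iota$ is continuous, since the preimage of
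  each finite value is clopen. As $\iota$ is injective, it is an
  embedding. Now $P(\iota(z_n))\rightarrow P(\iota(z))$ iff
  $z_n\rightarrow z$ and, for each $k<f(z)$, eventually $f(z_n)>k$.
  By upper semicontinuity this holds iff $\tilde
  f(z_n)\rightarrow\tilde f(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pawl}]
  Take $f_x$ from Theorem \ref{main}, and let $K_x$ be the range of
  the embedding given by Lemma \ref{graph} for $f_x$. Up to
  homeomorphisms of the domain and of the range, $P\har K_x$ is
  $\tilde f_x$. This function is closed-$\sigma$-continuous because
  $f_x$ is, so $K_x\in I_P^c$. If $(\varphi,\psi)$ embeds $f_x$ into
  $f_y$, then $(\varphi,\varphi\times\psi)$ embeds $\tilde f_x$ into
  $\tilde f_y$. By (\ref{star}), every Weihrauch reduction of
  $\tilde f_x$ to $\tilde f_y$ is also a Weihrauch reduction of
  $f_x$ to $f_y$. The assertion now follows from Theorem \ref{main}.
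\end{proof}

\section{Other domains and ranges}

The examples can be moved to any uncountable zero-dimensional Polish
domain and any range with a limit point.

\begin{corollary}\label{move}
  Let $X$ be an uncountable zero-dimensional Polish space and let
  $Y$ be a space which is not discrete. For every analytic
  quasi-order $R$ on $2^\omega$ there are Baire class 1 functions
  $f'_x:X\rightarrow Y$ such that $x\mathrel{R}y$ iff $f'_x\leq
  f'_y$ iff $f'_x\leW f'_y$.
\end{corollary}

\begin{proof}
  The space $Y$ contains a copy of $\omega+1$, and $X$ contains a
  copy of $2^\omega$. There is a retraction $\rho$ of $X$ onto the
  latter \cite[7.3]{Kec}. Put $f'_x=f_x\circ\rho$, with $f_x$ as in
  Theorem \ref{main}.
\end{proof}

For compact ranges this gives a complete answer.

\begin{theorem}\label{ranges}
  Let $X$ be an uncountable zero-dimensional Polish space and let
  $Y$ be a nonempty compact metrizable space. The following are
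  equivalent:
  \begin{enumerate}
  \item[(i)] $Y$ is finite,
  \item[(ii)] the Borel functions from $X$ to $Y$ are
    well-quasi-ordered by $\leq$,
  \item[(iii)] the Baire class 1 functions from $X$ to $Y$ are
    well-quasi-ordered by $\leW$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The space $X$ is homeomorphic to a closed subset of
  $\omega^\omega$, and hence to a retract of it \cite[7.8,
  7.3]{Kec}. So (i) implies (ii) by Theorem \ref{vems}. Since $f\leq
  g$ implies $f\leW g$, (ii) implies (iii). An infinite compact
  space is not discrete, so (iii) implies (i) by Corollary
  \ref{move}.
\end{proof}

Both constructions use the limit point of the range in an essential
way. They give no information about infinite discrete ranges.

\end{document}
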